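\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\iB}{\mathcal{B}}
\newcommand{\iF}{\mathcal{F}}
\newcommand{\iP}{\mathcal{P}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\Fn}{\mathrm{Fn}}
\newcommand{\CH}{\mathit{CH}}
\newcommand{\GCH}{\mathit{GCH}}
\newcommand{\MA}{\mathit{MA}}
\newcommand{\ZFC}{\mathit{ZFC}}
\newcommand{\rest}{\mathord{\upharpoonright}}
\newcommand{\cat}{^{\mathord{\frown}}}

\begin{document}

\title{Universal Chains of Baire Class $\alpha$ Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
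Among the pointwise ordered chains of Baire class 1 functions on a Polish
space there is one which contains a copy of every other. Elekes and
Vidny\'anszky asked whether such a universal chain exists for the higher Baire
classes, or for the Borel functions. We show that this is independent of
$\ZFC$. In one model, none of these classes has a universal chain, and neither
does Baire class 1 on a certain separable metric space. In the Cohen model, we
determine all the order types of chains, and there is a simple universal one.
\end{abstract}

\section*{Introduction}

For a metric space $X$ and $\alpha<\omega_1$, let $\iB_\alpha(X)$ be the set of
real valued Baire class $\alpha$ functions on $X$, and let $\iB_{\omega_1}(X)$
be the set of all real valued Borel functions. Put $f<g$ iff $f\ne g$ and
$f(x)\le g(x)$ for all $x$. A linear order \emph{embeds} into a partial order
$\iF$ if it has a strictly increasing map into $\iF$. A chain in $\iF$ is
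\emph{universal} if every chain in $\iF$ embeds into it.

In the 1970s, Laczkovich asked which linear orders embed into $\iB_1(X)$ for an
uncountable Polish space $X$ (see \cite{El}). Elekes and Vidny\'anszky
\cite{EV} solved this problem by describing a universal chain. Among the open
problems at the end of their paper, they ask for the order types of the chains
in $\iB_\alpha(X)$ for $2\le\alpha\le\omega_1$, and in particular whether there
is a universal one. They also ask this about $\iB_1(X)$ for non-Polish $X$,
such as the separable metric spaces studied by Elekes and Kunen \cite{EK}.

It is known that the existence of particular chains is independent of $\ZFC$.
Komj\'ath \cite{Ko} proved this for well-ordered chains in the higher classes,
and \cite{EK} does so for Baire class 1 on separable metric spaces. These
results leave room for a universal chain in every model. For $\alpha\ge2$ and
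$X$ uncountable and Polish, one does exist under $\CH$ \cite{Ko} and in Laver's
model of $\neg\CH$ \cite{La}, because there every linear order of size $\fc$
embeds, including a linear extension of $\iB_\alpha(X)$ itself.

Section \ref{sec-sets} collects some easy facts provable in $\ZFC$. One of them
is that on the Cantor set, any $\fc$ chains can be combined into a single
chain.

Section \ref{sec-none} contains the main result, Theorem \ref{thm-main}. It is
consistent that there are $2^\fc$ linear orders, each of which embeds into
$\iB_2(\RR)$, such that no chain of Borel functions on any separable metric
space contains copies of more than $\fc$ of them. In this model, no
$\iB_\alpha(X)$ with $2\le\alpha\le\omega_1$ and $X$ uncountable and Polish has
a universal chain. Neither does $\iP(\omega)/\mathrm{fin}$, nor $\iB_1(X_0)$
for a certain separable metric space $X_0$. The continuum can be any cardinal
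$\ge\omega_2$ of uncountable cofinality.

Section \ref{sec-cohen} solves the characterization problem in the Cohen model.
There, by \cite{EK}, well-ordered chains have length less than $\omega_2$. We
show that for $\alpha\ge2$, the chains in $\iB_\alpha(\RR)$ are exactly the
suborders of Hausdorff's $\eta_1$-order, up to isomorphism
(Theorem \ref{thm-cohen}). Our two models have the same lengths of well-ordered
chains, so these lengths do not decide whether a universal chain exists.

Some of our tools are classical. It is standard to refute universality by
adding more generic objects than one candidate can depend on; see \cite{KS} for
the universality problem for abstract linear orders. Here, however, there is
always an abstract linear order of size $\fc$ containing all the chains, and
the point is to show that no such order can be realized by Borel sets. Our ccc
forcing is a variant of the usual one for embedding an order into
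$\omega^\omega$ \cite{La,Fa}, and the comparison of isomorphic names goes back
to Kunen \cite{Kun}. The four point configuration in Lemma \ref{lem-key} was
suggested by the existence of Borel partial orders with no Borel linearization
\cite{Ka}.

\section{Chains of Functions and Chains of Sets}
\label{sec-sets}

For subsets $a,b$ of a countable set, $a\subseteq^*b$ means that $a\setminus b$
is finite, and $a\subset^*b$ means that in addition $b\setminus a$ is infinite.
The first lemma is essentially contained in \cite{Ko} and \cite{EK}.

\begin{lemma}
\label{lem-sets}
\begin{enumerate}[(a)]
\item Every chain of Borel functions on a separable metric space is isomorphic
to a chain $(L,\subsetneq)$ of relatively Borel subsets of some
$Y\subseteq[0,1]^\omega$.
\item If a linear order embeds into $(\iP(\omega),\subset^*)$, then it embeds
into $\iB_2(X)$ for every uncountable Polish $X$, and into $\iB_1(X)$ for some
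separable metric $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), replace $f:X\to\RR$ by $\{(x,t):t\le f(x)\}$, and embed $X\times\RR$
into $[0,1]^\omega$. For (b), identify $\iP(\omega)$ with a Cantor set in the
Polish space $X$. The set $\{b:b\subseteq^*a\}$ is $F_\sigma$, so its
characteristic function is in $\iB_2(X)$, and it increases strictly with $a$.
The last assertion is \cite[Lemma 2.1]{EK}.
\end{proof}

Let $\HH$ be the set of those elements of $2^{\omega_1}$ which have a last $1$,
ordered lexicographically. This is Hausdorff's $\eta_1$-order \cite{Ha}: if
$A,B\subseteq\HH$ are countable, possibly empty, and $A<B$, then some element
of $\HH$ lies strictly between $A$ and $B$. The following is also classical.

\begin{lemma}
\label{lem-H}
$\HH$ embeds into $(\iP(\omega),\subset^*)$.
\end{lemma}

\begin{proof}
By recursion on $s\in2^{<\omega_1}$, choose $a_s\subset^*m_s\subset^*b_s$. Put
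$(a_{s\cat0},b_{s\cat0})=(a_s,m_s)$ and $(a_{s\cat1},b_{s\cat1})=(m_s,b_s)$.
For $s$ of limit length, choose the interval from $a_s$ to $b_s$ inside those
of the proper initial segments of $s$; this is possible because
$\iP(\omega)/\mathrm{fin}$ is countably saturated. Now send
$s\cat1\cat00\ldots$ to $m_s$.
\end{proof}

The next lemma shows that the bound $\fc$ in our main theorem cannot be
lowered.

\begin{lemma}
\label{lem-sum}
Let $1\le\alpha\le\omega_1$. Any $\fc$ chains in $\iB_\alpha(2^\omega)$ embed
into a single chain in $\iB_\alpha(2^\omega)$.
\end{lemma}

\begin{proof}
Index the chains as $L_t$ for $t\in2^\omega$. For $f\in L_t$, define
$F_{t,f}$ on $2^\omega\times2^\omega\cong2^\omega$ by letting $F_{t,f}(s,x)$ be
$2$, $\arctan f(x)$ or $-2$ according as $s$ is lexicographically below, equal
to or above $t$. These functions are of class $\alpha$, and they form a chain
isomorphic to the ordered sum of the $L_t$.
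\end{proof}

\section{A Model with No Universal Chain}
\label{sec-none}

We shall add a partial order $P$ together with many chains $C_\zeta\subseteq P$,
and then represent $P$ by reals. Until Theorem \ref{thm-main}, assume that the
ground model $V$ satisfies $\CH$, that
$\omega_2\le\kappa=\kappa^\omega<\lambda$, and that there are sets
$S_\zeta\subseteq\omega_2$, for $\zeta<\lambda$, with
\[
|S_\zeta|=\omega_2
\quad\text{and}\quad
|S_\zeta\cap S_{\zeta'}|\le\omega_1\ \text{ whenever }\zeta\ne\zeta'.
\]
A \emph{subposet} always carries the induced order.

A condition $p$ in the first forcing, $\PP$, consists of a strict partial order
on a countable set $P_p\subseteq\kappa$, together with chains
$C_p(\zeta)\subseteq P_p\cap S_\zeta$ for $\zeta<\lambda$. We require that its
\emph{support}, $\{\zeta:C_p(\zeta)\ne\emptyset\}$, be countable. Put $q\le p$
iff $P_p$ is a subposet of $P_q$ and $C_p(\zeta)\subseteq C_q(\zeta)$ for all
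$\zeta$. Clearly $\PP$ is countably closed.

For $Z\subseteq\lambda$, let $p\rest Z$ be obtained from $p$ by emptying the
chains $C_p(\zeta)$ with $\zeta\notin Z$; the poset $P_p$ is unchanged. Then:
\begin{equation}
\label{eq-proj}
\text{if $q\le p\rest Z$ has support in $Z$, then $q$ is compatible with $p$.}
\end{equation}
Indeed, we get a common extension by adding to $q$ the chains $C_p(\zeta)$ for
$\zeta\notin Z$.

A generic $G\subseteq\PP$ yields a partial order $P$ on $\kappa$ and chains
$C_\zeta\subseteq S_\zeta$. Any $\xi\in S_\zeta\setminus P_p$ can be added to
$P_p$ as a top element and put into $C_p(\zeta)$, so $C_\zeta$ is unbounded in
$\omega_2$. Also, $P$ is dense: if $x<y$ in $P_p$, we can add a new point which
is above $x$ and is related to all other points as $x$ is. Let $K_\zeta$ be
$C_\zeta\times2$, ordered lexicographically using the order of $P$.

We need a flexible way to amalgamate conditions. Suppose that $A$ is a poset,
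$R\subseteq A$, and $I$ is a finite set, and that for each $a\in A\setminus R$
we are given a strict partial order $\lhd_a$ on $I$. Replace each
$a\in A\setminus R$ by distinct copies $a^i$, for $i\in I$, and write $a^i=a$
for $a\in R$. Order the resulting set by
\[
a^i<b^j\quad\text{iff}\quad
a<b,\ \text{ or }\ a=b\notin R\text{ and }i\lhd_aj .
\]
We call this lexicographic sum the \emph{amalgam given by} $\lhd$. For each
$i\in I$, the subposet $\{a^i:a\in A\}$ is a copy of $A$.

Now let $p_\xi\in\PP$ be given for $\omega_2$ many indices $\xi$. By $\CH$, we
can apply the $\Delta$-system lemma and count isomorphism types. After
shrinking the index set, keeping its size $\omega_2$, we obtain:
\begin{enumerate}[(D1)]
\item The sets $P_{p_\xi}$ form a $\Delta$-system with root $R$, and the
supports form a $\Delta$-system with root $T$.
\item There are a poset $A\supseteq R$ and isomorphisms
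$h_\xi:A\to P_{p_\xi}$ which are the identity on $R$.
\item For each $\zeta\in T$, there is a chain $D_\zeta\subseteq A$ with
$h_\xi[D_\zeta]=C_{p_\xi}(\zeta)$ for all $\xi$.
\end{enumerate}
For a finite set $I$ of these indices, we identify $a^\xi$ with $h_\xi(a)$.
Each amalgam then becomes a partial order on $\bigcup_{\xi\in I}P_{p_\xi}$.

\begin{lemma}
\label{lem-amalg}
In this situation, let $Z\subseteq\lambda$, and suppose that $\lhd_a$ is linear
whenever $a\in D_\zeta\setminus R$ for some $\zeta\in T\cap Z$. Then there is a
condition $q$ such that $P_q$ is the amalgam given by $\lhd$, and
$q\le p_\xi\rest Z$ for all $\xi\in I$. In particular, $\PP$ has the
$\omega_2$-cc.
\end{lemma}

\begin{proof}
Put $C_q(\zeta)=\bigcup_{\xi\in I}C_{p_\xi}(\zeta)$ for $\zeta\in Z$, and
$C_q(\zeta)=\emptyset$ otherwise. If $\zeta\in Z\setminus T$, at most one term
of the union is non-empty. If $\zeta\in Z\cap T$, the union is a sum of linear
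orders indexed by the chain $D_\zeta$. So it is a chain in both cases. For the
chain condition, take $Z=\lambda$ and all $\lhd_a$ linear.
\end{proof}

For the second forcing, let $U$ be the countable universal homogeneous partial
order. Thus, if $F$ is a finite poset, every isomorphism from a subposet of $F$
onto a subposet of $U$ extends to an isomorphism from $F$ onto a subposet of
$U$. For any poset $A$, let $\QQ(A)$ consist of the triples $(F,n,g)$, where
$F\subseteq A$ is finite, $n\in\omega$, and $g:F\times n\to U$. Put
$(F',n',g')\le(F,n,g)$ iff $F'\supseteq F$, $n'\ge n$, $g'\supseteq g$, and
whenever $n\le k<n'$, the map $x\mapsto g'(x,k)$ is an isomorphism from $F$
onto a subposet of $U$.

\begin{lemma}
\label{lem-Q}
Two conditions in $\QQ(A)$ are compatible if they have the same $n$ and their
functions $g$ agree on their common domain. So $\QQ(A)$ is ccc. If $A'$ is a
subposet of $A$, then $\QQ(A')$ is a complete suborder of $\QQ(A)$.
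\end{lemma}

\begin{proof}
The union of two such conditions extends both, and the ccc follows by the
$\Delta$-system lemma. Restriction to $A'$ preserves the order, so conditions
incompatible in $\QQ(A')$ remain so in $\QQ(A)$. Now let $r=(F,n,g)\in\QQ(A)$,
and let $r'=(F',n',g')\in\QQ(A')$ extend the restriction of $r$ to $A'$. For
$n\le k<n'$, extend $g'(\cdot,k)\rest(F\cap A')$ to an isomorphism from $F$
onto a subposet of $U$. Together with $g$ and $g'$, these maps define a
condition on $(F\cup F')\times n'$ which extends both $r$ and $r'$.
\end{proof}

Our model is the extension $W$ of $V$ by $\PP*\QQ(\dot P)$. It has the same
cofinalities as $V$. We work with the dense set of conditions $(p,r)$ such that
$r\in\QQ(P_p)$.

A \emph{local name} is a pair $(A,\dot u)$ in $V$, where $A$ is a poset on a
countable subset of $\kappa$ and $\dot u$ is a nice $\QQ(A)$-name for a real.
There are $\kappa$ local names. Since $\QQ(P)$ is ccc and $\PP$ is countably
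closed, every $\QQ(P)$-name for a real in $V[G]$ is equivalent to a local name
whose $A$ is a subposet of $P$. Hence $\fc\le\kappa$ in $W$.

\begin{lemma}
\label{lem-rep}
In $W$, we have $\fc=\kappa$, and there is a separable metric space $X_0$ such
that every $K_\zeta$ embeds both into $\iB_1(X_0)$ and into
$(\iP(\omega),\subset^*)$.
\end{lemma}

\begin{proof}
The second forcing adds functions $g_x\in U^\omega$ for $x\in P$. For any
$x,y\in P$ and all sufficiently large $k$, we have $g_x(k)<g_y(k)$ iff $x<y$,
and $g_x(k)=g_y(k)$ iff $x=y$. In particular, the $g_x$ are distinct, so
$\fc=\kappa$.

Give $U$ the discrete topology, and let
$X_0=\{g_x:x\in P\}\subseteq U^\omega$. Put
\[
X^0_x=\{g_z:z<x\},\qquad X^1_x=\{g_z:z\le x\}.
\]
On $X_0$, the characteristic function of $X_x^0$ is the pointwise limit of
those of the clopen sets $\{g:g(k)<g_x(k)\}$, and similarly for $X^1_x$. Since
$P$ is dense, $X^0_x\subsetneq X^1_x\subsetneq X^0_y$ whenever $x<y$. This
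embeds each $K_\zeta$ into $\iB_1(X_0)$.

In $V$, write $U$ as an increasing union of finite sets $U_k$. Let
\[
a^0_x=\{(k,u):u\in U_k,\ u<g_x(k)\},\qquad
a^1_x=\{(k,u):u\in U_k,\ u\le g_x(k)\}.
\]
A condition can be extended by repeating one isomorphism arbitrarily often. So,
by genericity, $g_x(k)\in U_k$ for infinitely many $k$, and therefore
$a^0_x\subset^*a^1_x$. If $x<y$, then $a^1_x\subseteq^*a^0_y$, and this
inclusion is strict because $P$ is dense. Thus $(x,i)\mapsto a^i_x$ embeds
$K_\zeta$ into $(\iP(\omega\times U),\subset^*)$.
\end{proof}

To analyze arbitrary chains in $W$, regard a real $u$ as coding a point
$w(u)\in[0,1]^\omega$ together with a Borel set $B(u)\subseteq[0,1]^\omega$.
The statement $w(u)\in B(v)$, understood to include that $v$ gives a Borel
code, is $\Pi^1_1$. Hence it is absolute between transitive models.

\begin{lemma}
\label{lem-abs}
Let $p\in\PP$, let $A$ be a subposet of $P_p$, and let $r\in\QQ(A)$. Let
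$\varphi$ be a finite Boolean combination of statements
$w(\dot u)\in B(\dot v)$, where the names are nice $\QQ(A)$-names in $V$. Then
$(p,r)$ forces $\varphi$ iff $r$ forces $\varphi$ in $\QQ(A)$ over $V$.
\end{lemma}

\begin{proof}
Below $p$, the second generic filter restricts to a $V$-generic filter on
$\QQ(A)$, by Lemma \ref{lem-Q}. Absoluteness now gives the implication from
right to left. If $r$ does not force $\varphi$ in $\QQ(A)$, apply that
implication to $\neg\varphi$ and an extension of $r$ which forces it.
\end{proof}

The next lemma is the heart of the proof. The idea is that a given chain
depends on only $\kappa$ of the $C_\zeta$. So it must compare the prospective
images of two points of another $C_\zeta$ even if we make these points
incomparable in $P$. Two such comparisons can be made to conflict.

\begin{lemma}
\label{lem-key}
In $W$, let $L$ be a chain of relatively Borel subsets of some
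$Y\subseteq[0,1]^\omega$. Then $K_\zeta$ embeds into $L$ for at most $\kappa$
many $\zeta$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the set of all $u$ such that $B(u)\cap Y\in L$ and
$w(u)\in B(u)\cap Y$. Since any two members of $L$ are comparable, we have:
\begin{enumerate}[(L1)]
\item If $u,v\in\Gamma$, then $w(u)\in B(v)$ or $w(v)\in B(u)$.
\item There are no $u_0,u_1,u_2,u_3\in\Gamma$ with
$w(u_0)\in B(u_3)\setminus B(u_1)$ and $w(u_2)\in B(u_1)\setminus B(u_3)$.
\end{enumerate}
Suppose that $\phi$ embeds $K_\zeta$ into $L$. For $x\in C_\zeta$, choose
$f(x)\in\Gamma$ with $B(f(x))\cap Y=\phi(x,1)$ and
$w(f(x))\in\phi(x,1)\setminus\phi(x,0)$. Then $f:C_\zeta\to\Gamma$ satisfies
\begin{equation}
\label{eq-f}
w(f(y))\notin B(f(x))\quad\text{whenever $x<y$ in $C_\zeta$.}
\end{equation}
Fix a name $\dot\Gamma$ for $\Gamma$ such that every condition forces (L1) and
(L2). It suffices to find in $V$ a set $Z\subseteq\lambda$ of size at most
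$\kappa$ such that for $\zeta\notin Z$, no condition forces the existence of
such an $f$.

For each local name $(A,\dot u)$ and each $r\in\QQ(A)$, choose a maximal
antichain in $\PP$ deciding the sentence
\begin{equation}
\label{eq-sent}
\text{``$A$ is a subposet of $\dot P$, and $r$ forces
$\dot u\in\dot\Gamma$.''}
\end{equation}
Let $Z$ be the union of the supports of all the conditions in these antichains.
By the $\omega_2$-cc, $|Z|\le\kappa$. Observe that
\begin{equation}
\label{eq-Z}
\text{if $p$ forces a sentence of the form \eqref{eq-sent}, then so does
$p\rest Z$.}
\end{equation}
Otherwise, some $q$ extends both $p\rest Z$ and a member of the antichain which
forces the negation. Then $q\rest Z$ also extends both of them, and it is
compatible with $p$ by \eqref{eq-proj}, which is impossible.

Now suppose that $\zeta^*\notin Z$, and that $(p^*,r^*)$ forces that
$\dot f:\dot C_{\zeta^*}\to\dot\Gamma$ satisfies \eqref{eq-f}. For each
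$\xi\in S_{\zeta^*}\setminus P_{p^*}$, choose $p_\xi\le p^*$ and a local name
$(P_{p_\xi},\dot u_\xi)$ such that
\[
\xi\in C_{p_\xi}(\zeta^*)
\quad\text{and}\quad
(p_\xi,r^*)\Vdash\dot f(\xi)=\dot u_\xi .
\]
By \eqref{eq-Z},
\begin{equation}
\label{eq-Gamma}
(p_\xi\rest Z,\ r^*)\Vdash\dot u_\xi\in\dot\Gamma .
\end{equation}
Shrink the index set to get (D1)--(D3). Then $P_{p^*}\subseteq R$, so
$r^*\in\QQ(R)$, and $\zeta^*\in T$. By $\CH$, we may shrink further so that
there are one point $e\in A\setminus R$ and one nice $\QQ(A)$-name $\dot u$
which each $h_\xi$ carries to $\xi$ and $\dot u_\xi$, respectively. In any
amalgam, let $\dot u^i$ denote the copy of $\dot u$ on the $i$th copy of $A$.

If $\zeta\in T$ and $\zeta\ne\zeta^*$, then $e\notin D_\zeta$. For otherwise,
all of the $\omega_2$ remaining indices $\xi$ would lie in
$S_\zeta\cap S_{\zeta^*}$. Relabel four of these indices as $0,1,2,3$, and
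consider amalgams with $I\subseteq\{0,1,2,3\}$ in which $\lhd_a$ is linear for
every $a\ne e$. Since $\zeta^*\notin Z$, Lemma \ref{lem-amalg} and
\eqref{eq-Gamma} give:
\begin{enumerate}[(i)]
\item Whatever $\lhd_e$ is, the amalgam is $P_q$ for a condition $q$ such that
$(q,r^*)$ forces $\dot u^i\in\dot\Gamma$ for all $i\in I$.
\item If $\lhd_e$ is also linear, then we may take $q\le p_i$ for all $i\in I$.
\end{enumerate}

For a sign $\epsilon\in\{+,-\}$, define two amalgams $A^\epsilon_<$ and
$A^\epsilon_\parallel$ with $I=\{0,1\}$. In both, for all $a\ne e$, put
$0\lhd_a1$ if $\epsilon=+$, and $1\lhd_a0$ if $\epsilon=-$. In $A^\epsilon_<$
put $0\lhd_e1$, and in $A^\epsilon_\parallel$ let $\lhd_e$ be empty.

Apply (ii) to $A^\epsilon_<$. The condition $q$ forces that $e^0<e^1$ are both
in $\dot C_{\zeta^*}$, and $(q,r^*)$ forces that their images under $\dot f$
are $\dot u^0$ and $\dot u^1$. So, by \eqref{eq-f} and Lemma \ref{lem-abs},
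\begin{equation}
\label{eq-out}
r^*\Vdash_{\QQ(A^\epsilon_<)}w(\dot u^1)\notin B(\dot u^0)
\quad\text{for both signs $\epsilon$.}
\end{equation}
Next, apply (i) to $A^+_\parallel$. By (L1) and Lemma \ref{lem-abs}, some
extension of $r^*$ in $\QQ(A^+_\parallel)$ forces $w(\dot u^0)\in B(\dot u^1)$
or forces $w(\dot u^1)\in B(\dot u^0)$. Interchanging $0$ and $1$ is an
isomorphism from $A^+_\parallel$ to $A^-_\parallel$ which fixes $R$. So in
either case we can fix a sign $\epsilon$ and $s\le r^*$ with
\begin{equation}
\label{eq-in}
s\Vdash_{\QQ(A^\epsilon_\parallel)}w(\dot u^0)\in B(\dot u^1).
\end{equation}

Finally, form an amalgam with $I=\{0,1,2,3\}$. Let $\lhd_e$ consist of just the
two relations $1\lhd_e0$ and $3\lhd_e2$. For $a\ne e$, let $\lhd_a$ be the
linear order $0,2,1,3$ if $\epsilon=+$, and its reverse if $\epsilon=-$. Let
$q$ be given by (i).

Each of the ordered pairs of copies $(1,0)$ and $(3,2)$ spans a subposet
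isomorphic to $A_<^{-\epsilon}$, with the first member playing the role of $0$.
By \eqref{eq-out} and Lemma \ref{lem-abs}, $(q,r^*)$ forces
\[
w(\dot u^0)\notin B(\dot u^1)\quad\text{and}\quad
w(\dot u^2)\notin B(\dot u^3).
\]
In the same sense, each of $(0,3)$ and $(2,1)$ spans a copy of
$A^\epsilon_\parallel$. Let $s'$ and $s''$ be the corresponding copies of $s$.
They have the same $n$. Their finite sets meet only in $R$, and there their
functions agree. By Lemma \ref{lem-Q}, they have a common extension
$t\in\QQ(P_q)$, and $t\le r^*$. By \eqref{eq-in} and Lemma \ref{lem-abs},
$(q,t)$ forces
\[
w(\dot u^0)\in B(\dot u^3)\quad\text{and}\quad
w(\dot u^2)\in B(\dot u^1).
\]
But $(q,t)$ also forces all four $\dot u^i$ into $\dot\Gamma$. This contradicts
(L2).
\end{proof}

Kunen's original argument, which needs only two copies, determines the
well-ordered chains in $W$.

\begin{lemma}
\label{lem-short}
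In $W$, no separable metric space has a strictly increasing or strictly
decreasing $\omega_2$-sequence of Borel subsets.
\end{lemma}

\begin{proof}
By taking complements, we need only consider an increasing sequence
$\langle l_\xi:\xi<\omega_2\rangle$ in some $Y\subseteq[0,1]^\omega$. Choose
$f(\xi)$ with $B(f(\xi))\cap Y=l_{\xi+1}$ and
$w(f(\xi))\in l_{\xi+1}\setminus l_\xi$. Then $w(f(\xi))\in B(f(\eta))$ iff
$\xi\le\eta$. Let $(p^*,r^*)$ force this of $\dot f$. As before, choose
$p_\xi\le p^*$ and local names $\dot u_\xi$ for $\dot f(\xi)$, and arrange that
(D1)--(D3) hold and that the $\dot u_\xi$ are copies of one name $\dot u$.

Let $A'$ be the amalgam with $I=\{0,1\}$ in which $0\lhd_a1$ for all $a$. For
any distinct remaining indices $\xi,\eta$, Lemma \ref{lem-amalg} gives a common
extension of $p_\xi$ and $p_\eta$ whose poset is $A'$, with $\xi$ in the role
of $0$. Taking $\xi<\eta$, and then $\xi>\eta$, we see from
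Lemma \ref{lem-abs} that $r^*$ forces both $w(\dot u^0)\in B(\dot u^1)$ and its
negation in $\QQ(A')$.
\end{proof}

We can now prove the main result.

\begin{theorem}
\label{thm-main}
Assume $\GCH$. Let $\kappa\ge\omega_2$ and $\lambda$ be cardinals with
$\cf(\kappa)>\omega$ and $\cf(\lambda)>\kappa$. Then in some cofinality
preserving extension, $\fc=\kappa$ and $2^\fc=\lambda$, and there are a
separable metric space $X_0$ and linear orders $K_\zeta$ of size $\omega_2$,
for $\zeta<\lambda$, such that:
\begin{enumerate}[(1)]
\item Every $K_\zeta$ embeds into $(\iP(\omega),\subset^*)$, into $\iB_1(X_0)$,
and into $\iB_2(X)$ for every uncountable Polish space $X$.
\item For every chain $L$ of Borel functions on a separable metric space, there
are at most $\fc$ many $\zeta$ such that $K_\zeta$ embeds into $L$.
\item Every well-ordered or reverse well-ordered chain of Borel functions on a
separable metric space has length less than $\omega_2$.
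\end{enumerate}
\end{theorem}

\begin{proof}
First add $\lambda$ Cohen subsets of $\omega_2$, using conditions of size at
most $\omega_1$. This preserves cofinalities, and in the extension we have
$\CH$, $2^{\omega_1}=\omega_2$, $\kappa^\omega=\kappa$, and
$2^{\omega_2}=\lambda^\kappa=\lambda$. The tree $2^{<\omega_2}$ now has
$\omega_2$ nodes and $\lambda$ cofinal branches, and these branches provide the
sets $S_\zeta$. Take this model as $V$, and form $W$.

The forcing $\PP*\QQ(\dot P)$ has the $\omega_2$-cc and a dense subset of size
$\lambda$, so $2^\kappa=\lambda$ in $W$. The remaining assertions follow from
Lemmas \ref{lem-rep}, \ref{lem-key} and \ref{lem-short}, together with
Lemma \ref{lem-sets}.
\end{proof}

\begin{corollary}
\label{cor-none}
If $\ZFC$ is consistent, then it is consistent that none of the following has a
universal chain:
\begin{enumerate}[(a)]
\item $\iB_\alpha(X)$, for any uncountable Polish $X$ and any
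$2\le\alpha\le\omega_1$;
\item $\iB_\alpha(X_0)$, for a certain separable metric $X_0$ and any
$1\le\alpha\le\omega_1$;
\item $(\iP(\omega),\subset^*)$.
\end{enumerate}
\end{corollary}

\begin{proof}
By (1), a universal chain would contain copies of all the $K_\zeta$. This
contradicts (2), using Lemma \ref{lem-sets}(b) in case (c).
\end{proof}

\section{Chains in the Cohen Model}
\label{sec-cohen}

Now let $V$ satisfy $\CH$, let $\kappa\ge\omega_2$, and let $G$ be generic for
$\Fn(\kappa,2)$, the forcing which adds $\kappa$ Cohen reals. By
\cite[Lemma 2.4]{EK} and Kunen's theorem on rectangles \cite{Kun}, no separable
metric space in $V[G]$ has a strictly increasing $\omega_2$-sequence of Borel
subsets. By taking complements, the same holds for decreasing sequences.

We strengthen this by examining cuts over elementary submodels. For
$\iP(\omega)$, this kind of analysis is familiar from the weak Freese--Nation
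property \cite{FKS}. As usual, $\theta$ is a sufficiently large regular
cardinal.

\begin{lemma}
\label{lem-cut}
Let $N\in V$ be a countably closed elementary submodel of $H(\theta)$ with
$\kappa\in N$. In $V[G]$, let $L$ be a chain of relatively Borel subsets of
$Y\subseteq[0,1]^\omega$, where $Y,L\in N[G]$. If $l\in L\setminus N[G]$, then
the set $L^-=\{m\in L\cap N[G]:m\subsetneq l\}$ has a countable cofinal subset,
and $L^+=\{m\in L\cap N[G]:m\supsetneq l\}$ has a countable coinitial subset.
\end{lemma}

\begin{proof}
The assertion about $L^+$ follows from that about $L^-$ by taking complements.
We may assume that $L^-$ has no largest element.

For some $\mu<\omega_1$, the set $l$ is the trace on $Y$ of a section of the
standard universal $\Sigma^0_\mu$ set, which is coded in $V$. The parameter of
this section lies in $V[G\rest A]$ for some countable $A\subseteq\kappa$ in
$V$. Let $R=A\cap N$, so that $R\in N$. List $A\setminus N$ in $V$ in some type
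$\nu\le\omega$, and let $g\in2^\nu$ be the corresponding part of the generic
function. Then $g$ is Cohen generic over $V[G\rest(\kappa\cap N)]$, a model
which contains all the reals of $N[G]$.

The parameter is the value at $g$ of a Borel function coded in $V[G\rest R]$.
Hence there is a Borel set $B\subseteq[0,1]^\omega\times2^\nu$, coded in
$V[G\rest R]$, such that $l=\{w\in Y:(w,g)\in B\}$. As $N$ is countably closed,
it contains a name for the code, so $B\in N[G]$. For each finite initial
segment $s$ of $g$, put
\begin{align*}
Y_s&=\{w\in Y:\ (w,z)\in B\text{ for comeager many $z\in2^\nu$ extending $s$}\},\\
I_s&=\{m\in L:\ Y_s\not\subseteq m\}.
\end{align*}
Both sets belong to $N[G]$, and $I_s$ is an initial segment of $L$. By the
genericity of $g$,
\begin{equation}
\label{eq-trace}
l\cap N[G]=\bigcup_s\,(Y_s\cap N[G]).
\end{equation}

It follows that $L^-=\bigcup_s(I_s\cap N[G])$. Indeed, if $m\in I_s\cap N[G]$,
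then by elementarity there is a point of $Y_s\setminus m$ in $N[G]$. This point
is in $l$ by \eqref{eq-trace}, so $m\subsetneq l$. Conversely, if $m\in L^-$,
choose a larger $m'\in L^-$ and a point of $m'\setminus m$ in $N[G]$. By
\eqref{eq-trace}, this point lies in some $Y_s$, so $m\in I_s$.

Every subset of $L$ has cofinality and coinitiality at most $\omega_1$, and
$\omega_1\subseteq N$. So, by elementarity, $I_s\cap N[G]$ is cofinal in $I_s$,
and $(L\setminus I_s)\cap N[G]$ is coinitial in $L\setminus I_s$. The first
fact shows that $l\notin I_s$. The second then gives
$m_s\in(L\setminus I_s)\cap N[G]$ with $m_s\subseteq l$. Since $l\notin N[G]$,
we have $m_s\in L^-$. As $m_s$ lies above $I_s$, the countably many $m_s$ are
cofinal in $L^-$.
\end{proof}

To use this lemma, we need the \emph{high Davies-trees} of D.~T.~Soukup and
L.~Soukup \cite[Theorem 8.1 and Corollary 8.2]{SS}. Assume either that $\CH$
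holds and $\omega_2\le\kappa<\omega_\omega$, or that the axiom of
constructibility holds, $\kappa\ge\omega_2$ and $\cf(\kappa)>\omega$. Their
result gives, for each set $x$, countably closed elementary submodels $M_\beta$
of some large $H(\theta)$, for $\beta<\kappa$, such that:
\begin{enumerate}[(M1)]
\item $x\in M_\beta$ and $|M_\beta|=\omega_1$ for all $\beta$.
\item Every countable subset of $\kappa$ belongs to some $M_\beta$.
\item Each $\bigcup_{\gamma<\beta}M_\gamma$ is the union of countably many
countably closed elementary submodels of $H(\theta)$ which contain $x$.
\end{enumerate}
For $\kappa=\omega_2$, an increasing chain of submodels already has these
properties.

\begin{theorem}
\label{thm-cohen}
Assume that $V$ and $\kappa$ satisfy one of the two hypotheses just stated, and
add $\kappa$ Cohen reals to $V$. In the extension, the following are equivalent
for every linear order $K$ and every uncountable Polish space $X$:
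\begin{enumerate}[(a)]
\item $K$ embeds into $\HH$.
\item $K$ embeds into $(\iP(\omega),\subset^*)$.
\item $K$ embeds into $\iB_2(X)$.
\item $K$ embeds into $\iB_1(Y)$ for some separable metric space $Y$.
\item $K$ embeds into $\iB_{\omega_1}(Y)$ for some separable metric space $Y$.
\end{enumerate}
In particular, $\iB_\alpha(X)$ has a universal chain of type $\HH$ whenever
$2\le\alpha\le\omega_1$.
\end{theorem}

\begin{proof}
Here $\HH$ is computed in the extension. By Lemmas \ref{lem-H} and
\ref{lem-sets}, (a) implies (b), and (b) implies both (c) and (d). Each of
these implies (e). So it remains to embed into $\HH$ an arbitrary chain $L$ of
relatively Borel subsets of some $Y\subseteq[0,1]^\omega$.

In $V$, choose the $M_\beta$ with $x$ consisting of $\kappa$ and names for $Y$
and $L$. Each $l\in L$ has a Borel code with a countable name, so by (M2) and
countable closure, $l\in M_\beta[G]$ for some $\beta$. Let $\beta(l)$ be the
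least such $\beta$. By (M1), we can well-order $L$ first by $\beta(l)$, and
then so that each level has order type at most $\omega_1$.

Fix $l\in L$. By (M3), the set of its predecessors in this well-order is the
union of a countable set and countably many sets $L\cap N[G]$, where $N$ is as
in Lemma \ref{lem-cut} and $l\notin N[G]$. Hence the predecessors contained in
$l$ have a countable cofinal subset, and those containing $l$ have a countable
coinitial subset. Since $\HH$ is an $\eta_1$-order, any embedding of the
predecessors into $\HH$ extends to $l$. The embedding of $L$ is now defined by
recursion.
\end{proof}

Taking $\kappa=\omega_2$ in Theorems \ref{thm-main} and \ref{thm-cohen}, we
obtain:

\begin{corollary}
For each $\alpha$ with $2\le\alpha\le\omega_1$, the existence of a universal
chain in $\iB_\alpha(\RR)$ is independent of $\ZFC$. It remains independent if
we assume that $\fc=\omega_2$ and that the lengths of the well-ordered chains
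in $\iB_\alpha(\RR)$ are exactly the ordinals below $\omega_2$.
\end{corollary}

\begin{proof}
Neither model has a chain of length $\omega_2$. All smaller ordinals embed into
$(\iP(\omega),\subset^*)$ in $\ZFC$, by \cite[Lemma 2.2]{EK}.
\end{proof}

We leave two questions open. The first is whether $\ZFC$ alone provides a
separable metric space $X$ for which $\iB_1(X)$ has no universal chain. The
second is whether Corollary \ref{cor-none}(a) is consistent with $\MA$. This
would need a different argument. Under $\MA$, every subset of $\fc\times\fc$ is
in the $\sigma$-algebra generated by rectangles \cite{Kun}. So every linear
order of size $\fc$ is isomorphic to a chain of Borel subsets of some separable
metric space, and parts (1) and (2) of Theorem \ref{thm-main} cannot both hold.

\end{document}
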